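# Partially regular and renormalized solutions of reaction–diffusion systems with mass control and no entropy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lankeit and Winkler constructed generalized solutions, defined by one-sided inequalities, for mass-controlled reaction–diffusion systems with subcritical cross-absorption. We allow critical cross-absorption and $L^1$ data. For diffusion exponents above $(n-2)_+/n$, we obtain global solutions that are locally bounded and solve the equations outside a closed null set. For linear diffusion they also satisfy Fischer's renormalized equation, with equality. In that case the cross-absorption condition can be replaced by polynomial growth of order $p<3+\kappa_*$, where $\kappa_*>0$ is explicit and independent of the dimension. This covers every quasi-positive cubic system with mass control.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$ be a smooth bounded domain, let $d_i,m_i>0$, and let $f\in C^1([0,\infty)^N;\mathbb R^N)$. We study
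$$\partial_tu_i=d_i\Delta u_i^{m_i}+f_i(u),\qquad \partial_\nu u_i^{m_i}=0,\qquad u(0)=u^0\ge0. \tag{1}$$
Throughout we assume quasi-positivity and mass control: for some $a_i>0$ and $K\ge0$,
$$f_i(s)\ge0\ \text{ if }s_i=0,\qquad \sum_ia_if_i(s)\le K\Big(1+\sum_ia_is_i\Big).$$

### Known results

For linear diffusion and bounded data, global classical solutions exist when $f$ is quadratic or slightly superquadratic [CGV, S, FMT]. Superquadratic reactions, depending also on $(x,t)$, can cause blow-up [PS]. Higher growth has been treated under extra assumptions, such as intermediate sum conditions [MT], nearly equal diffusivities [CDF], or $n=1$ [YKSTZ]. The introduction of [AKT] gives a recent account.

The theory of weak solutions needs an a priori $L^1$ bound on $f(u)$; see [P, LP, LPe]. Renormalized solutions exist for arbitrary growth if $f$ satisfies an entropy inequality. This is due to Fischer [F] for $m_i=1$, and to [FFKT] for $m_i<2$. Fischer [F, p. 585] asked for a similar theory without entropy.

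Lankeit and Winkler [LW] gave a partial answer. They assume
$$f_i(s)\ge-\phi_i(s_i)\Big(1+\sum_{j\ne i}s_j^{\beta_j}\Big),\qquad \beta_j<m_j+1,$$
with arbitrary increasing $\phi_i$, and
$$u^0\in L^{q_0}(\Omega),\qquad q_0=1\ (n=1),\quad q_0>1\ (n=2),\quad q_0=\tfrac{2n}{n+2}\ (n\ge3). \tag{I}$$
They construct a *generalized solution*. This means that $\rho(u_i)$ is a weak subsolution of its formal equation for every smooth convex nonincreasing $\rho$ with compactly supported derivative, and that the total mass satisfies an inequality [LW, Definitions 2.1, 2.2]. They do not show that the equations themselves hold anywhere.

### New results

We use either of two hypotheses. Put $d_-=\min d_i$ and $d_+=\max d_i$.

**(A)** $f_i(s)\ge-\phi(s_i)g(s)$, where $\phi\ge0$ is nondecreasing and $0\le g(s)\le1+\sum_js_j^{m_j+1}$.

**(B)** All $m_i=1$, and $|f(s)|\le C(1+|s|)^p$, where
$$1<p<3+\kappa_*,\qquad \kappa_*=\frac{4\sqrt{d_+d_-}}{(\sqrt{d_+}-\sqrt{d_-})^2}\in(0,\infty].$$

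Hypothesis (A) contains that of [LW] together with its endpoint $\beta_j=m_j+1$.

**Definition.** Let $u\ge0$ with $u_i,u_i^{m_i}\in L^1_{\rm loc}(\bar\Omega\times[0,\infty))$. Let $\Sigma$ be the relatively closed set of points of $\bar\Omega\times(0,\infty)$ near which $u$ is not essentially bounded. We call $u$ a *partially regular solution* if the following hold.

1. The set $\Sigma$ is null. Outside $\Sigma$, $\nabla u_i^{m_i}\in L^2_{\rm loc}$ and the equations and boundary conditions in (1) hold in the usual weak sense.
2. $\operatorname{ess\,lim}_{t\to0}\|u(t)-u^0\|_{L^1}=0$.
3. $F=\sum a_if_i(u)\in L^1_{\rm loc}(\bar\Omega\times[0,\infty))$. For a.e. $t$ and all smooth $\varphi\ge0$ with $\partial_\nu\varphi=0$,
$$\Big[\int_\Omega\sum a_iu_i\varphi\Big]_0^t\le\int_0^t\!\!\int_\Omega\Big(\sum a_i(u_i\varphi_t+d_iu_i^{m_i}\Delta\varphi)+F\varphi\Big).$$

**Theorem 1.** *Assume (A).*

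*(a) Let $m_i>(n-2)_+/n$ for all $i$. For every nonnegative $u^0\in L^1$ there is a partially regular solution. A point belongs to $\Sigma$ exactly when the averages of $\sum(u_i+u_i^{m_i})$ over shrinking parabolic cylinders centred there tend to infinity. If all $m_i\ge1$, then $\{t:(x,t)\in\Sigma\}$ is null for every $x\in\bar\Omega$.*

*(b) Let the $m_i>0$ be arbitrary and assume (I). Suppose that $m_1=\dots=m_N$, or that $g(s)=o(\sum s_j^{m_j+1})$ as $|s|\to\infty$. Then there is a generalized solution in the sense of [LW]. When (a) also applies, one function has both properties.*

**Theorem 2.** *Let all $m_i=1$, and assume (A) or (B). For every nonnegative $u^0\in L^1$ there is a partially regular solution, classical outside $\Sigma$, with the following properties.*

*(a) It is a renormalized solution. That is, $1_{\{|u|\le M\}}\nabla u\in L^2(\Omega\times(\tau,T))$ for all $M$ and $0<\tau<T$, and for every $\Psi\in C^2([0,\infty)^N)$ with compactly supported gradient,*
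$$\partial_t\Psi(u)-\operatorname{div}\sum_jd_j\partial_j\Psi(u)\nabla u_j+\sum_{j,k}d_k\partial_{jk}\Psi(u)\nabla u_j\cdot\nabla u_k=\nabla\Psi(u)\cdot f(u) \tag{R}$$
*holds weakly against all test functions in $C_c^\infty(\bar\Omega\times(0,\infty))$. Under (I), both statements hold up to $t=0$, with initial value $\Psi(u^0)$.*

*(b) If $\sum a_if_i\equiv0$, then $u$ is continuous for $t>0$ as a map into $[0,\infty)^N\cup\{\infty\}$, and $\Sigma=\{u=\infty\}$.*

*(c) Under (B), $\Sigma$ is empty or has parabolic Hausdorff dimension at most $n+2-4/(p-1)$.*

Equation (R) is Fischer's formulation. The truncated gradient bound replaces his bound on $\nabla\sqrt{u_i}$, which comes from the entropy.

In every dimension, and for any number of species, (B) covers:

- all cubic systems, with arbitrary diffusivities;
- all quartic systems, if $d_+/d_-\le33$;
- all growth orders $p<11$, if $d_+/d_-\le4$.

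For example, $f_1=-f_2=u_1u_2(u_1^k-u_2^k)$ is covered for $1\le k<1+\kappa_*$. It satisfies neither the entropy inequality nor the condition of [LW].

We do not remove growth conditions altogether, and we claim no uniqueness. The restriction on $m_i$ in Theorem 1(a) is the usual threshold for $L^1$–$L^\infty$ smoothing in the scalar equation.

### Method

Under (A), the mass above a fixed level satisfies a differential inequality of its own. We localize the duality estimate of Pierre and Schmitt (see [P]) and run a De Giorgi iteration on this inequality. De Giorgi's method was applied to quadratic entropic systems in [GV, CGV].

Under (B), we use a blow-up argument. A decaying Lyapunov function shows that each component of the limit is supercaloric. Conservation of mass then forces each component to be caloric.

## 2. Approximation and localization

Replacing $u_i$ by $a_iu_i$, we assume $a_i=1$. This does not change $d_i$ when $m_i=1$. For $0<\varepsilon<1$ put
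$$A_i(s)=d_i(s+\varepsilon)^{m_i},\qquad f^\varepsilon=\frac{f}{1+\varepsilon\sum|f_j|}.$$
As in [LW, §3], the Neumann problem
$$\partial_tu_i=\Delta A_i(u_i)+f_i^\varepsilon(u),\qquad u(0)=e^{\varepsilon\Delta}u^0,$$
has a global nonnegative classical solution $u^\varepsilon$. The functions $f^\varepsilon$ satisfy our hypotheses uniformly. We often omit $\varepsilon$. Constants may depend on a time horizon $T$, but never on $\varepsilon$.

Write $\langle s\rangle=1+\sum s_i$ and $m=\min\{1,m_1,\dots,m_N\}$, and set
$$U=\langle u\rangle,\qquad w=e^{-Kt}U,\qquad v=e^{-Kt}\Big(1+\sum A_i(u_i)\Big).$$
Then
$$\partial_tw\le\Delta v,\qquad v\ge cw^m,\qquad U+\sum u_j^{m_j+1}\le Cwv,\qquad \int_\Omega w(t)\le\int_\Omega\langle u^0\rangle. \tag{2}$$

**The completed system.** Following [FMT], we sometimes add a species $y=u_{N+1}$, with $y(0)=0$, Neumann conditions, and
$$\partial_ty=\Delta A_1(y)+f^\varepsilon_{N+1},\qquad f^\varepsilon_{N+1}=K\Big(1+y+\sum_{i\le N}u_i\Big)-\sum_{i\le N}f_i^\varepsilon(u)\ge0.$$
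The original species are unchanged, and (A) and (B) are preserved. When $w,v$ are formed from all $N+1$ species, we have the equality $\partial_tw=\Delta v$.

**Charts.** Glue two copies of $\bar\Omega$ along the boundary, using normal coordinates. This gives a compact manifold $\widehat\Omega$ with a Lipschitz metric. The evenly reflected solutions satisfy the same equations on $\widehat\Omega$, with the Laplace–Beltrami operator. Local arguments take place in a fixed finite atlas, on the cylinders
$$Q_r(x,t)=B_r(x)\times(t-r^2,t),\qquad D_r(x,t)=B_r(x)\times(t-r^2,t+r^2).$$

All radii are below a fixed small constant. After rescaling to $B_1$, the operator, still written $\Delta$, is uniformly elliptic and its coefficients have small Lipschitz constants. In particular $c\le\Delta|x-x_0|^2\le C$ for $x,x_0\in B_1$. The standard linear theory [GT, LSU] applies with uniform constants. We use maximum principles, the local supremum bound for subsolutions, and interior Sobolev and Hölder estimates. We also use that the Dirichlet inverse of $-\Delta$ maps $L^1$ to $L^q$ for $q<n/(n-2)_+$.

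## 3. Two local estimates

In Sections 3 and 4 we assume $m>(n-2)_+/n$. Fix $q$ with $1/m<q<n/(n-2)_+$, and put $\gamma=1-1/q$. In this section $W,V\ge0$ are continuous on $\bar Q_1$, and $\nabla V$ is bounded.

**Lemma 3.** *Suppose that $\partial_tW-\Delta V\le h$ weakly, with $h\ge0$ bounded, and that $\iint_{Q_1}(W+V+h)\le\eta$. Then for all $\lambda>0$,*
$$\iint_{Q_{1/2}\cap\{W>\lambda\}}V\le C\eta^{1+\gamma}\lambda^{-\gamma}.$$

*Proof.* We may assume $\eta>0$. Choose $t_0\in(-1,-\frac12)$ with $\int_{B_1}W(t_0)\le2\eta$. Solve
$$-\Delta P_0=W(t_0)+\int_{t_0}^0h\,dt\ \text{ in }B_1,\qquad P_0=C_1\eta\ \text{ on }\partial B_1,$$
and set $P(t)=P_0-\int_{t_0}^tV$. Then
$$P_t=-V,\qquad -\Delta P\ge W.$$
The function $C_1\eta-P(t)$ is subharmonic and bounded above by $\int_{t_0}^tV$. Its supremum on $B_{3/4}$ is therefore at most $C_2\eta$, with $C_2$ independent of $C_1$. Taking $C_1=C_2+1$ gives $P\ge\eta$ on $B_{3/4}$. Moreover, for every $k>0$,
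$$\|P_0\|_{L^q}\le C\eta,\qquad \int_{B_1}\frac{k^2|\nabla P_0|^2}{(P_0+k)^2}\le3k\eta. \tag{3}$$
The second bound follows by testing with $k^2\big((C_1\eta+k)^{-1}-(P_0+k)^{-1}\big)\in[0,k]$.

We now glue $P$ to a paraboloid, as in proofs of the Chern–Levine–Nirenberg inequality. For $R\in[\frac58,\frac34]$, define on $B_R$
$$b=k(R^2-|x|^2),\qquad Z=\frac{Pb}{P+b},\qquad \vartheta=\Big(\frac b{P+b}\Big)^2.$$
The function $Z$ is concave and increasing in $(P,b)$, and $b$ is superharmonic. Hence $-\Delta Z\ge\vartheta W$ weakly. Test this with $-Z_t=\vartheta V\ge0$, which is Lipschitz in $x$ and vanishes on $\partial B_R$:
$$\int_{t_0}^0\!\int_{B_R}\vartheta^2WV\le\frac12\int_{B_R}|\nabla Z(t_0)|^2\le\int_{B_R}\frac{k^2|\nabla P_0|^2}{(P_0+k)^2}+C\int_{B_R}\frac{k^2P_0^2}{(P_0+b)^2}.$$
Since $b\ge k(R-|x|)/2$, the integral of the last term with respect to $R$ is at most $Ck\int P_0\le Ck\eta$. Also $\vartheta\ge1/81$ on $Q_{1/2}\cap\{P\le k\}$. Averaging over $R$ therefore gives
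$$\iint_{Q_{1/2}\cap\{P\le k\}}WV\le Ck\eta. \tag{4}$$

On the other hand, $P_t=-V$ and (3) give
$$\iint_{Q_{1/2}\cap\{P>k\}}V\le\int(P_0-k)_+\le C\eta^qk^{1-q}.$$
The integral in the lemma is thus at most $Ck\eta/\lambda+C\eta^qk^{1-q}$. Take $k=\eta(\lambda/\eta)^{1/q}$. ∎

**Lemma 4.** *Suppose that $\mu=\Delta V-\partial_tW$ is bounded and nonnegative, $V\ge c_0W^m$, and $\iint_{Q_1}(W+V)\le\Lambda$. Then*
$$\iint_{Q_{1/4}}WV+\sup_{B_{1/4}}\int_{-1/16}^0V\,dt\le C(\Lambda,c_0).$$

*Proof.* First let $\mu=0$. The potential above, with $h=0$ and $\eta=\Lambda$, then satisfies $-\Delta P=W$. We show that $P\le C(\Lambda,c_0)$ on $Q_{1/2}$.

For $S>0$ put
$$r=(C_3\Lambda/S)^{q/n},\qquad s=C_4S^{1-m}r^{2m},$$
with $C_3,C_4$ large. Both are multiples of negative powers of $S$, because $1-m<2/n<2mq/n$. We claim that, provided $B_r(x)\subset B_{3/4}$ and $t-s\ge t_0$,
$$P(x,t)\ge S\quad\Longrightarrow\quad\max_{\bar B_r(x)}P(\cdot,t-s)\ge2S. \tag{5}$$

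Suppose not. Let $H$ be harmonic in $B_r(x)$ with boundary values $P(\cdot,t-s)$. Then $0\le H\le P(\cdot,t-s)\le P_0$, so $H(x)\le Cr^{-n/q}\Lambda\le S/4$. The function
$$G(x',t')=P(x',t')-H(x')-2S\,\frac{t-t'}s-\frac S4\Big(1-\frac{|x'-x|^2}{r^2}\Big)$$
is nonpositive on the parabolic boundary of $B_r(x)\times(t-s,t]$, and positive at $(x,t)$.

At a maximum point we have $G_{t'}\ge0$, so $V\le2S/s$ there. At the same point $W\ge cS/r^2$. Indeed, otherwise $\Delta G>0$ nearby, which contradicts the strong maximum principle. For large $C_4$ these two bounds contradict $V\ge c_0W^m$. This proves (5).

If $P\ge S$ somewhere in $Q_{1/2}$, apply (5) successively with $S,2S,4S,\dots$. For $S\ge C(\Lambda,c_0)$ the total displacement in space and time is so small that the process never stops. This is impossible, since $P$ is bounded. Hence $P\le C(\Lambda,c_0)$ on $Q_{1/2}$. Now (4) and $P_t=-V$ give both estimates, even on $Q_{1/2}$.

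For general $\mu$, testing with a cutoff gives $\iint_{Q_{1/2}}\mu\le C\Lambda$. Solve $Y_t-\Delta Y=\mu1_{Q_{1/2}}$ in $Q_1$ with zero parabolic boundary values. Then $Y\ge0$ and $\iint Y\le C\Lambda$. The pair $(W+Y,\,V+Y+1)$ has $\mu=0$ in $Q_{1/2}$, and $V+Y+1\ge c(W+Y)^m$. Apply the first case to this pair on $Q_{1/2}$. ∎

## 4. A regularity criterion

**Proposition 5.** *Assume (A). For every $\Lambda$ there are $M,r_0>0$ such that, if $r\le r_0$ and $D_r(z)\subset\{0<t<T\}$, then*
$$\operatorname{avg}_{D_r(z)}(w+v)\le\Lambda\quad\Longrightarrow\quad u_i^\varepsilon\le2M\ \text{ on }D_{r/2}(z)\text{ for all }i.$$

*Proof.* Let $M\ge1$ and $M_j=(2-2^{-j})M$, and put
$$W_j=\sum_i(u_i-M_j)_+,\qquad V_j=\sum_i\big(A_i(u_i)-A_i(M_j)\big)_+.$$
Kato's inequality, mass control, (A) and (2) give
$$\partial_tW_j-\Delta V_j\le\sum_{i:\,u_i>M_j}f_i^\varepsilon\le KU-\sum_{i:\,u_i\le M_j}f_i^\varepsilon\le C(M)\,wv. \tag{6}$$
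Only the values of $\phi$ on $[0,2M]$ enter here.

Fix $z'\in D_{r/2}(z)$, and fix $\theta\le1/8$ with $4\theta^{2\gamma}\le1$. Put $r_j=\theta^jr/2$ and
$$X_j=\operatorname{avg}_{Q_{r_j}(z')}(W_j+V_j).$$
Then $X_0\le\Lambda_1:=C\Lambda$. We prove by induction that $X_j\le\Lambda_1\theta^{2j}$.

If this holds for $j$, the average of $w+v$ over $Q_{r_j}$ is at most $C(M,\Lambda)$. By Lemma 4, a bound of the same type holds for the average of $wv$ over $Q_{r_j/4}$. After rescaling $Q_{r_j/4}$, Lemma 3 therefore applies to (6) with
$$\eta=C\big(X_j+C(M,\Lambda)r_j^2\big).$$

Where $W_{j+1}+V_{j+1}>0$, we have $W_j>\delta_j:=2^{-j-1}M$. Since $A_i'(s)\ge c(s+1)^{m-1}$ for $s\ge1$, on this set
$$V_j\ge cW_j(3M+W_j)^{m-1}\ge c2^{-j}W_j^m.$$
Consequently
$$W_{j+1}+V_{j+1}\le C2^jV_jW_j^{1-m}1_{\{W_j>\delta_j\}}.$$
Apply Lemma 3 at the levels $2^l\delta_j$, $l\ge0$, and sum. The series converges because $\alpha:=\gamma+m-1\in(0,1)$. We obtain
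$$X_{j+1}\le C_\theta4^jM^{-\alpha}\big(X_j+C(M,\Lambda)r_j^2\big)^{1+\gamma},$$
with $C_\theta$ independent of $M$.

Choose $M$ so large that $C_\theta M^{-\alpha}(2\Lambda_1)^{1+\gamma}\le\Lambda_1\theta^2$. Then choose $r_0$ with $C(M,\Lambda)r_0^2\le\Lambda_1$. This closes the induction. Thus $X_j\to0$, and continuity gives $u_i(z')\le2M$. ∎

## 5. Proof of Theorem 1

### 5.1. Global bounds

These bounds use neither (A) nor (B). For $\ell\ge1$ let $\sigma=(w(0)-\ell)_+$, with mean $\bar\sigma$. By Jensen's inequality,
$$\|\sigma\|_{L^1}\le\delta_\ell:=\|(\langle u^0\rangle-\ell)_+\|_{L^1}\longrightarrow0\qquad(\ell\to\infty).$$
Solve the Neumann problem $-\Delta P_0=\sigma-\bar\sigma$ in $\Omega$, normalized by $\min P_0=0$. Then
$$\int P_0\le C\delta_\ell,\qquad\int_{\{P_0<2\}}|\nabla P_0|^2\le2\delta_\ell. \tag{7}$$
The first bound holds because the Neumann Green function is bounded below. The second follows by testing with $\min(P_0,2)$.

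The function $P=P_0-\int_0^tv$ satisfies $-\Delta P\ge w-C\ell$. Let $\Theta$ be smooth and concave, with $\Theta'=1$ on $(-\infty,1]$ and $\Theta'=0$ on $[2,\infty)$. Test $-\Delta\Theta(P)\ge\Theta'(P)(w-C\ell)$ with $-\partial_t\Theta(P)=\Theta'(P)v$. This gives the first of the following bounds, and $P_t=-v$ gives the second:
$$\int_0^t\!\!\int_{\{P\le1\}}wv\le\delta_\ell+C\ell\int_0^t\!\!\int_\Omega v,\qquad\int_0^t\!\!\int_{\{P>1\}}v\le C\delta_\ell. \tag{8}$$
Hence, on $\Omega\times(0,T)$,
$$\iint_{\{w>\lambda\}}v\le C\delta_\ell+\lambda^{-1}\Big(\delta_\ell+C\ell\iint v\Big).$$
Since $v\le C(\lambda)$ on $\{w\le\lambda\}$, taking $\ell=1$ and $\lambda$ large bounds $\iint v$. Letting $\lambda\to\infty$ and then $\ell\to\infty$ shows that the $v^\varepsilon$ are uniformly integrable.

If $m>(n-2)_+/n$, Lemma 4 and a covering give
$$\int_\tau^T\!\!\int_\Omega wv+\sup_x\int_\tau^Tv\,dt\le C_\tau\qquad(\tau>0). \tag{9}$$
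If (I) holds, then $L^{q_0}\subset H^1(\Omega)'$, so $\nabla P_0$ is bounded in $L^2$. Using $\Theta(P)=P$ above gives, for arbitrary $m_i$,
$$\int_0^T\!\!\int_\Omega wv\le C. \tag{10}$$
In either case (2) shows that the $w^\varepsilon$ are also uniformly integrable on $\Omega\times(0,T)$.

### 5.2. Compactness

Assume (A). Let $\rho\in C^2$ be convex and nonincreasing, with $\rho'$ compactly supported. Then
$$\partial_t\rho(u_i)-\Delta\!\int_0^{u_i}\!\rho'A_i'+\Big|\nabla\!\int_0^{u_i}\!\sqrt{\rho''A_i'}\Big|^2+|\rho'(u_i)|(f_i^\varepsilon)_+=|\rho'(u_i)|(f_i^\varepsilon)_-\le Cg(u). \tag{11}$$
Choose
$$\rho(s)=\int_s^\infty\big(A_i(M)-A_i(s')\big)_+^2\,ds',\qquad B=\tfrac13\big(A_i(M)-A_i(u_i)\big)_+^3.$$
The second term of (11) is then $-\Delta B$. The third is $2(A_i(M)-A_i(u_i))_+|\nabla A_i(u_i)|^2\ge c|\nabla B|^2$. In particular,
$$\partial_t\rho(u_i)-\Delta B+c|\nabla B|^2\le Cwv. \tag{12}$$

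Integrate (11) over $\Omega\times(\tau,T)$. By (9) or (10), $\nabla B$ and $1_{\{u_i\le M/2\}}\nabla A_i(u_i)$ are bounded in $L^2$, and $\partial_t\rho(u_i)$ is bounded in $L^1(\tau,T;W^{1,\infty}(\Omega)')$.

Now $\rho(u_i)$ is a bounded, uniformly continuous function of $B$, uniformly in $\varepsilon$. So its spatial mollifications approximate it in $L^1$, uniformly in $\varepsilon$. Each family of mollifications is precompact in $L^1$, by the bound on the time derivative. Hence $\rho(u_i)$ is precompact in $L^1$.

As $M$ is arbitrary, a subsequence of $u^\varepsilon$ converges a.e. to some $u$. By §5.1,
$$u^\varepsilon_i\to u_i,\qquad A_i(u_i^\varepsilon)\to d_iu_i^{m_i}\qquad\text{in }L^1(\Omega\times(0,T)).$$
Property 3 of the definition follows by summing the equations and applying Fatou's lemma to $KU-\sum f_i^\varepsilon\ge0$.

### 5.3. The initial value

**Lemma 6.** *Suppose that $u^\varepsilon\to u$ in $L^1(\Omega\times(0,T))$.*

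*(a) Let $\Psi^\varepsilon$ converge uniformly to a bounded continuous $\Psi$. Suppose that*
$$\partial_t\Psi^\varepsilon(u^\varepsilon)-\operatorname{div}J^\varepsilon+c|J^\varepsilon|^2\le Cwv,\qquad J^\varepsilon\cdot\nu=0.$$
*Then for every measurable $E\subset\Omega$,*
$$\operatorname*{ess\,limsup}_{t\to0}\int_E\Psi(u(t))\le\int_E\Psi(u^0). \tag{13}$$

*(b) Suppose that for all $i$ and $M$, (13) holds for some $\Psi(s)=\rho(s_i)$, where $\rho$ is continuous, positive on $[0,M)$, and zero on $[M,\infty)$. Then property 2 holds.*

*Proof.* (a) Let $\zeta=(1-P_0)_+$, with $P_0$ from §5.1, and let $\varphi$ be smooth. Where $\zeta>0$ we have $P\le1$. Test with $\zeta^2\varphi^2$, and use Young's inequality, (7), (8), and $\int(1-\zeta^2)\le C\delta_\ell$. This gives
$$\int_\Omega\big(\Psi^\varepsilon(u^\varepsilon(t))-\Psi^\varepsilon(u^\varepsilon(0))\big)\varphi^2\le C_\varphi\Big(t+\delta_\ell+\ell\int_0^t\!\!\int_\Omega v^\varepsilon\Big).$$
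Let $\varepsilon\to0$, then $t\to0$, then $\ell\to\infty$. Finally approximate $1_E$ by $\varphi^2$ in $L^1$.

(b) Take $E=\{u_i^0\ge M\}$. Then $(M-u_i(t))_+\to0$ in measure on $E$. Since $M$ is arbitrary, $(u_i^0-u_i(t))_+\to0$ in measure, and hence in $L^1$. The mass bound in (2) then gives $u(t)\to u^0$ in $L^1$. ∎

Under (A), property 2 follows from (12) and Lemma 6.

### 5.4. Conclusion of (a)

Suppose that the limit functions satisfy $\liminf_{r\to0}\operatorname{avg}_{D_r(z)}(w+v)<\Lambda$. Choose $r\le r_0(\Lambda)$ for which the average is below $\Lambda$. The same holds for the approximations when $\varepsilon$ is small. By Proposition 5, the $u^\varepsilon$ are uniformly bounded near $z$, so $z\notin\Sigma$. Near $z$ the reaction terms converge boundedly and $\nabla A_i(u_i^\varepsilon)$ converges weakly in $L^2$. Hence $u$ is a weak solution there.

The condition on the averages holds, for some $\Lambda$, at every point outside $\Sigma$. By Lebesgue's differentiation theorem it also holds almost everywhere. This proves property 1 and the characterization of $\Sigma$.

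If all $m_i\ge1$, then $w\le Cv$. By (9), $\int_\tau^T\operatorname{avg}_{D_r(x,t)}(w+v)\,dt$ stays bounded as $r\to0$, for every $x$. Fatou's lemma gives the last assertion.

### 5.5. Conclusion of (b)

We first show that $g(u^\varepsilon)$ is uniformly integrable on $\Omega\times(0,T)$. If $g=o(\sum s_j^{m_j+1})$, this follows from (10).

If all $m_i$ are equal, use the completed system, to which §§5.1–5.2 also apply. Let $\bar w$ be the conserved mean of $w$, and let $\|\cdot\|_{-1}=\|\nabla(-\Delta)^{-1}\cdot\|_{L^2}$. The approximations satisfy
$$\tfrac12\|w(t)-\bar w\|_{-1}^2+\int_0^t\!\!\int_\Omega(w-\bar w)v=\tfrac12\|w(0)-\bar w\|_{-1}^2.$$
The limit satisfies the same identity for a.e. $t$. To see this, apply $e^{\delta\Delta}$ to $\partial_tw=\Delta v$ and let $\delta\to0$. The product term converges because, by (10), $w\in L^{1+m_1}$ and $v\in L^{1+1/m_1}$, and these exponents are conjugate.

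The right-hand sides converge by (I), and the first term is lower semicontinuous. Hence $\limsup\iint w^\varepsilon v^\varepsilon\le\iint wv$. Together with a.e. convergence, this gives $w^\varepsilon v^\varepsilon\to wv$ in $L^1$. So $g(u^\varepsilon)\le Cw^\varepsilon v^\varepsilon$ is uniformly integrable.

Now fix $\rho$, and pass to the limit in the weak form of (11) with a nonnegative test function, as in [LW]. The first two terms converge by dominated convergence. The term with $(f_i^\varepsilon)_-$ converges by Vitali's theorem. The two remaining terms are nonnegative and bounded in $L^1$, so weak lower semicontinuity and Fatou's lemma apply to them. This gives the integrability conditions and the inequality of [LW, Definition 2.1]. Their mass inequality is property 3 with $\varphi=1$. ∎

## 6. Linear diffusion

From now on all $m_i=1$. In the completed system we have $\partial_tw=\Delta(aw)$, where $c\le a=v/w\le C$.

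### 6.1. Doubling

Doubling for such adjoint equations is known in the Euclidean setting [E]. We prove the version we need, using the Krylov–Safonov barrier and a choice of scale as in [SY].

**Lemma 7.** *In the completed system, $\iint_{D_{2r}(z)}U\le C_\tau\iint_{D_r(z)}U$ for all $z\in\widehat\Omega\times[\tau,T]$ and $r\le r_\tau$.*

*Proof.* Move $z$ to the origin, and put
$$\mu(R,t)=\int_{B_R}w(t),\qquad\mathcal M(R)=\sup_{|t|\le R^2}\mu(R,t).$$

For $\beta\ge1$ and $t\le t_1$, let $s=r^2+\beta(t_1-t)$, $Y=(1-|x|^2/s)_+$, and $\psi=s^{-\lambda}Y^2$. Where $Y>0$,
$$s^{\lambda+1}(\psi_t+a\Delta\psi)\ge\beta\lambda Y^2-(2\beta+C)Y+c.$$
This is nonnegative if $\lambda=\lambda(\beta)$ is large. Then $\int\psi w$ is nondecreasing in time, so
$$\mu(\sqrt s/2,t)\le2(s/r^2)^{\lambda(\beta)}\mu(r,t_1). \tag{14}$$
Put $\Gamma=2\lambda(1)$.

Next, test the equation on $[-3R^2,R^2]$ with a cutoff of width $bR$, where $b\ge1$ is a large constant. For $R'\ge R$ this gives
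$$\sup_t\mu(R',t)\le\mu(R'+bR,-3R^2)+\tfrac12\sup_t\mu(R'+bR,t).$$
After $j$ iterations, with $k=1+jb$,
$$\mathcal M(R)\le2\mu(kR,-3R^2)+2^{-j}\mathcal M(kR). \tag{15}$$
Fix $j$ so large that $2^{-j}k^\Gamma\le\frac12$.

Fix a small $R_0=R_0(\tau)$, and choose $R\in[2r,R_0]$ maximizing $R^{-\Gamma}\mathcal M(R)$. We claim that
$$\mathcal M(R)\le C\mu(R/2,-2R^2).$$
If $kR>R_0$, this follows from $w\ge c$ and the mass bound. Otherwise maximality lets us absorb the last term in (15), and the claim follows from (14) with starting radius $R/2$ and $\beta=4k^2$.

Finally, (14) with $\beta=1$ gives $\mu(R/2,-2R^2)\le C(R/r)^\Gamma\mu(r,t_1)$ for $|t_1|\le r^2$. Therefore
$$\mathcal M(2r)\le(2r/R)^\Gamma\mathcal M(R)\le C\mu(r,t_1).$$
Integrating over $t_1$ proves the lemma. ∎

### 6.2. Decaying Lyapunov functions

The quadratic form in (R) is $\mathcal Q_\Psi=\sum_{j,k}d_k\partial_{jk}\Psi(s)\xi_j\xi_k$.

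**Lemma 8.** *Let $0<\kappa<\kappa_*$.*

*(a) There is a bounded smooth $\Phi$ on $[0,\infty)^N$ with*
$$|\nabla\Phi|\le C\langle s\rangle^{-1-\kappa},\qquad\mathcal Q_\Phi\ge c\langle s\rangle^{-2-\kappa}|\xi|^2.$$

*(b) Fix $i$ and $M$, and let $\rho(s_i)=\frac M3(1-s_i/M)_+^3$. There are $\Psi_R\in C^2$, $R\ge1$, which converge to $\rho(s_i)$ in $C^1_{\rm loc}$ as $R\to\infty$ and satisfy*
$$|\Psi_R|\le C,\qquad\sum_j(\partial_j\Psi_R)^2\xi_j^2\le C\mathcal Q_{\Psi_R},\qquad|\nabla\Psi_R|\le C_R\langle s\rangle^{-1-\kappa}.$$
*The constant $C$ does not depend on $R$.*

*Proof.* (a) For small $\theta,\eta\in(0,1)$ put
$$y_j=s_j+\eta\langle s\rangle,\qquad S=\sum y_j^\theta,\qquad\Phi=S^{-\kappa/\theta}.$$
Since $\eta\langle s\rangle\le y_j\le2\langle s\rangle$, $\Phi$ is comparable to $\langle s\rangle^{-\kappa}$ and the gradient bound holds.

Let $\zeta_j=\xi_j+\eta\sum_k\xi_k$, and define $e_j$ by $d_j\xi_j+\eta\sum_kd_k\xi_k=d_j\zeta_j+e_j$. Then $|\zeta|\ge|\xi|$ and $|e|\le C\eta|\xi|$. Put $X_j=\zeta_j/y_j$ and $Y_j=e_j/y_j$. Let $\mathbb E$ denote the average over $j$ with weights $y_j^\theta/S$. Differentiation gives
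$$\frac{\mathcal Q_\Phi}{\kappa\Phi}=(\kappa+\theta)\,\mathbb E[X]\,\mathbb E[dX+Y]+(1-\theta)\,\mathbb E[X(dX+Y)].$$

In any inner product space, $(X,a)(X,b)\ge\frac12\big((a,b)-\|a\|\|b\|\big)\|X\|^2$. Apply this to the product $(X,X')=\mathbb E[dXX']$, with $a=1/d$ and $b=1$. Kantorovich's inequality $\mathbb E[d]\,\mathbb E[1/d]\le(d_++d_-)^2/(4d_+d_-)$ then yields
$$\mathbb E[X]\,\mathbb E[dX]\ge-\kappa_*^{-1}\mathbb E[dX^2].$$
Fix $\theta$ with $\kappa+\theta<(1-\theta)\kappa_*$. Then, with constants independent of $\eta$,
$$\frac{\mathcal Q_\Phi}{\kappa\Phi}\ge c\,\mathbb E[X^2]-C\,\mathbb E[Y^2].$$
Moreover,
$$\mathbb E[X^2]\ge\tfrac14S^{-1}\langle s\rangle^{\theta-2}|\xi|^2,\qquad\mathbb E[Y^2]\le C\eta^\theta S^{-1}\langle s\rangle^{\theta-2}|\xi|^2.$$
Fixing $\eta$ small proves (a).

(b) Let $\chi\in C_c^\infty(\mathbb R^N;[0,1])$ equal $1$ near $0$, and set
$$\Psi_R(s)=\rho(s_i)\chi(s/R)^2+C_0\big(\Phi(s/R)-\Phi(0)\big).$$
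We have $(\rho')^2\le C\rho''$. By Young's inequality, the quadratic form of the first summand is at least
$$c(\rho'\chi)^2\xi_i^2-CR^{-2}|\xi|^21_{\operatorname{supp}\chi}(s/R).$$
For $C_0$ large, independent of $R$, part (a) therefore gives
$$\mathcal Q_{\Psi_R}\ge c(\rho'\chi)^2\xi_i^2+cR^{-2}\langle s/R\rangle^{-2-\kappa}|\xi|^2.$$
Since $|\partial_j\Psi_R|\le\delta_{ij}|\rho'|\chi+CR^{-1}\langle s/R\rangle^{-1-\kappa}$, all assertions follow. ∎

Under (B), fix $\kappa\in(0,\kappa_*)$ with $\kappa\ge p-3$. Then
$$|\nabla\Phi\cdot f^\varepsilon|\le C\langle s\rangle^2,\qquad|\nabla\Psi_R\cdot f^\varepsilon|\le C_R\langle s\rangle^2. \tag{16}$$

### 6.3. A bound at one point controls a neighbourhood

**Proposition 9.** *Consider the completed system under (A) or (B). Given $M$ and $\tau$, there are $M',r>0$ such that, for $z\in\widehat\Omega\times[\tau,T]$,*
$$U(z)\le M\quad\Longrightarrow\quad U\le M'\ \text{ on }D_r(z). \tag{17}$$
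*Under (B), more precisely, $U\le2U(z)$ within parabolic distance $c_\tau U(z)^{-(p-1)/2}$ of $z$.*

We use two elementary facts.

**Compactness.** Suppose a family of solutions satisfies (17) locally, and its sources are uniformly bounded wherever the solutions are. Interior estimates give uniform Hölder bounds for $u$ and $\nabla u$ near each point where $|u|\le M$. So the family is locally equicontinuous with values in the one-point compactification of the orthant. A subsequence converges locally uniformly in that sense. The gradients converge locally uniformly on the open set where the limit is finite.

**Liouville property.** A nonnegative caloric function on $\mathbb R^{n+1}$ whose integrals over $D_R$ grow polynomially is constant. Indeed, interior derivative estimates show that it is a polynomial. Its leading parabolically homogeneous part is nonnegative and caloric. If its degree were positive, it would vanish at the origin. By the strong maximum principle it would then vanish for $t\le0$, and so identically.

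In the rescalings below, the metrics converge to a constant metric, which we may take to be Euclidean.

*Proof under (A).* We claim that $U(z)\le M$ implies $\operatorname{avg}_{D_r(z)}U<2M$ for all $r\le r_1(M,\tau)$. Proposition 5 then gives (17).

If the claim fails, there are $\varepsilon_k$, $z_k$ and $r_k\to0$ with $U(z_k)\le M$ and $\operatorname{avg}_{D_{r_k}(z_k)}U=2M$. Rescale $D_{r_k}(z_k)$ to $D_1$. By Lemma 7, the integrals over $D_R$ obey a fixed polynomial bound in $R$, for each $R\ge1$ and all large $k$. By Proposition 5, the rescaled solutions are locally uniformly bounded. Their sources carry the factor $r_k^2$, so a subsequence converges locally uniformly to a limit with caloric components. The limit is constant by the Liouville property. This contradicts the two conditions at $z_k$.

*Proof under (B).* Put $\omega=(p-1)/2$. Let $\varrho(z)$ be the parabolic distance from $z$ to $\{U\ge2U(z)\}$, and let $G=U^{-\omega}/\varrho$. We must bound $G$ on $\widehat\Omega\times[\tau,T]$, uniformly in $\varepsilon$. Suppose this is impossible.

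*Step 1: rescaling.* We select points in the manner of [PQS]. For fixed $\varepsilon$, $G$ is bounded on the slab $\widehat\Omega\times[\tau/2,T+1]$. Let $\delta(z)$ be the parabolic distance to the ends of the slab. Along suitable $\varepsilon_k$, choose $z_k$ where $G\delta$ is at least half its supremum, with $G(z_k)\delta(z_k)\to\infty$. Then $G\le4G(z_k)$ within distance $\delta(z_k)/2$ of $z_k$. Also $r_k:=\varrho(z_k)\le1/G(z_k)=o(\delta(z_k))$.

Rescale space by $r_k$ and time by $r_k^2$ around $z_k$, and divide $u$ and $U$ by $U(z_k)$. Call the results $u^k$ and $U^k$. On sets exhausting $\mathbb R^{n+1}$,
$$|(\partial_t-d_j\Delta)u_j^k|\le CG(z_k)^{-2}\langle u^k\rangle^p,\qquad\sum_j(\partial_t-d_j\Delta)u_j^k=Kr_k^2U^k. \tag{18}$$
Moreover:

- $U^k\le2U^k(z)$ within distance $\frac14U^k(z)^{-\omega}$ of any point $z$ of these sets;
- $U^k(0)=1$, $U^k\le2$ within distance $1$ of $0$, and $U^k=2$ at some point at distance $1$.

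By Lemma 7, the integrals of $U^k$ over $D_R$ again obey a polynomial bound. By Lemma 4 with $m=1$, applied to the rescaled pair $(w,v)/U(z_k)$, the $u^k$ are bounded in $L^2_{\rm loc}$. The compactness statement gives a continuous limit $u^*$, which is finite on an open set $\mathcal O$ of full measure. The convergence also holds in $L^1_{\rm loc}$.

*Step 2: each component of $u^*$ is supercaloric.* Fix $i$ and $M$, take $\Psi_R$ from Lemma 8, and put $E_j=\partial_j\Psi_R(u^k)\nabla u_j^k$. The chain rule, Lemma 8 and (18) give
$$\partial_t\Psi_R(u^k)-\operatorname{div}\sum_jd_jE_j+c\sum_j|E_j|^2\le C_RG(z_k)^{-2}\langle u^k\rangle^2.$$
For fixed $R$, the right side tends to zero in $L^1_{\rm loc}$. Testing with the square of a cutoff shows that $\limsup_k\|E_j\|_{L^2}$ is bounded on each compact set, independently of $R$.

Let $k\to\infty$ and then $R\to\infty$. On $\mathcal O$, the fields $E_j$ converge pointwise to $\delta_{ij}E$, where $E=\rho'(u_i^*)\nabla u_i^*$. By the $L^2$ bound, both limits also hold weakly in $L^2_{\rm loc}(\mathbb R^{n+1})$. Since $\nabla\Psi_R(u^k)=\sum_jE_j$, the distributional gradient of $\rho(u_i^*)$ is $E$. Hence
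$$(\partial_t-d_i\Delta)\rho(u_i^*)\le0\quad\text{on }\mathbb R^{n+1}.$$
As $M\to\infty$, the function $M/3-\rho(s)\in[0,s]$ tends to $s$. Therefore $(\partial_t-d_i\Delta)u_i^*\ge0$.

*Step 3: contradiction.* By (18), these nonnegative distributions sum to zero, so each vanishes. By the Liouville property and continuity, $u^*$ is a finite constant. Then $u^k\to u^*$ locally uniformly. This is impossible, since $U^k$ oscillates by at least $1$ within distance $1$ of the origin. ∎

### 6.4. Proof of Theorem 2

**The limit.** By Proposition 9 and the compactness statement, a subsequence of the completed solutions converges to a continuous map $\hat u=(u,y)$ into the one-point compactification. By the mass bound, the open set $\mathcal O=\{\hat u\ne\infty\}$ has full measure. On $\mathcal O$ the gradients converge and $\hat u$ is a classical solution. Clearly $\Sigma\cap\mathcal O=\emptyset$.

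Section 5.1 gives convergence in $L^1(\Omega\times(0,T))$, and property 3 follows as before. Under (A), property 2 was proved in §5.3. Under (B), Lemma 8 and (16) show that Lemma 6(a) applies to $\Psi_R$. These functions are uniformly bounded and converge locally uniformly to $\rho(s_i)$. By the mass bound and Chebyshev's inequality, (13) passes to the limit $R\to\infty$. Lemma 6(b) then gives property 2.

**Gradient bounds.** Under (A), integrate (11). Under (B), integrate the chain rule for $\Phi(u^\varepsilon)$, with $\Phi$ built from the original $N$ species, and use (16). By (9) and Fatou's lemma,
$$1_{\{|u|\le M\}}\nabla u\in L^2(\Omega\times(\tau,T)).$$
Under (I), (10) allows $\tau=0$.

For the added species, $\iint f^\varepsilon_{N+1}=\int y^\varepsilon(T)\le C$. Testing its equation with $\min(y^\varepsilon,R)$ and applying Fatou's lemma gives
$$\iint f_{N+1}(\hat u)\le C,\qquad\iint_{\{y<R\}}|\nabla y|^2\le CR. \tag{19}$$

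**The renormalized equation.** After subtracting a constant, we may assume that $\Psi$ has compact support. Let $\chi\in C_c^\infty(\mathbb R)$ equal $1$ near $0$. By continuity of $\hat u$, the function $\Psi(u)\chi(y/R)$ vanishes in a neighbourhood of the complement of $\mathcal O$. So the classical chain rule gives (R) for this function and the completed system, on all of $\bar\Omega\times(0,\infty)$.

By (19) and the Cauchy–Schwarz inequality, every term of the weak form that contains a derivative of $\chi$ is $O(R^{-1/2})$. The other terms converge by dominated convergence. This proves (R). The same cutoff shows that $\sum_j\partial_j\Psi(u)\nabla u_j$ is the distributional gradient of $\Psi(u)$. Under (I), all terms are integrable up to $t=0$, and property 2 supplies the initial value.

Near a point outside $\Sigma$, take $\Psi(s)=s_i$ on a large ball. Then (R) says that $u$ is a bounded weak solution there, and hence a classical one. This proves property 1 and part (a).

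**The singular set.** If $\sum f_i\equiv0$, take $K=0$. Then $y^\varepsilon\equiv0$, which proves (b).

Under (B), Proposition 9 gives
$$\langle\hat u(z)\rangle\ge c_\tau\operatorname{dist}(z,\Sigma)^{-2/(p-1)}\qquad(\tau\le t\le T).$$
By (9), $\hat u\in L^2(\Omega\times(\tau,T))$. So the parabolic $r$-neighbourhood of $\Sigma$ has measure $O(r^{4/(p-1)})$ in this time interval. Each compact part of $\Sigma$ is therefore covered by $O(r^{4/(p-1)-n-2})$ cylinders of radius $r$. This proves (c). ∎
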